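\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\JT}{JT}
\DeclareMathOperator{\wid}{wd}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
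\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Jordan blocks of Weyl modules]{Jordan blocks of Weyl modules and the factorization of twisted characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible character of a classical group, evaluated at variables twisted by the $t$th roots of unity, is known to be zero or a signed product of smaller characters. We show that, when $t=p$ is an odd prime, these identities come from a factorization of Jordan forms in characteristic $p$. For every classical group and every highest weight, we determine the Jordan form on the Weyl module of a general element of its support variety. The blocks of size less than $p$ form a pattern that depends only on the $p$-core. The pattern is repeated as many times as the dimension of the representation attached to the $p$-quotient, and a sign decides whether each size $s$ is replaced by $p-s$. In particular, we obtain the generic Jordan type of every Weyl module of a classical group, with no bound on the rank in terms of $p$. The products of Littlewood and of Ayyer and Kumari turn out to be the characters of spaces of Jordan blocks. The factorization also holds in types $E_6$ and $E_7$. Finally, for the general linear group, we show that the degrees of the blocks are recorded by LLT polynomials.
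\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters of the classical groups take very simple values at certain elements built from roots of unity. Let $\omega$ be a primitive $t$th root of unity and let $X=(x_1,\dots,x_n)$. Littlewood~\cite{Li}, and later Prasad~\cite{Pr}, found that the Schur polynomial $s_\lambda(X,\omega X,\dots,\omega^{t-1}X)$ vanishes unless $\lambda$ has empty $t$-core. In that case it is, up to sign, the product of the Schur polynomials in $X^t$ indexed by the $t$-quotient. Ayyer and Kumari~\cite{AK} proved the corresponding theorems for symplectic and orthogonal characters, where the cores that survive are the $z$-asymmetric ones. Many of these identities had appeared in another form in work of Lecouvey~\cite{Le}, who related them to Levi subgroups. There are now versions for other specializations~\cite{Ku}, for universal characters~\cite{Al1,Al2}, and for torsion elements of reductive groups~\cite{NPP,Ka}.

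These results are proved by computing with character formulas. Such proofs do not say why the answer is a character up to a single sign, or what space it is the character of.

We answer these questions by solving a problem in modular representation theory. Let $G$ be a reductive group in characteristic $p$, and let $e$ be an element of its Lie algebra with $e^{[p]}=0$. What is the Jordan form of $e$ on a Weyl module $\Delta(\lambda)$? Questions of this kind go back to the work of Almkvist and Fossum~\cite{AF} on symmetric and exterior powers. The elements having a block of size less than $p$ form the \emph{support variety} of the module. Nakano, Parshall and Vella~\cite{NPV} proved Jantzen's conjecture that, for good $p$, the support variety of $\Delta(\lambda)$ is the closure of a specific Richardson orbit. Friedlander, Pevtsova and Suslin~\cite{FPS} developed the Jordan form at general points as a finer invariant. Recently Baine, Fell, Romanov, Sherman and Williamson~\cite{BFRSW} determined the Jordan form of a regular nilpotent element on Weyl modules. This requires $p$ to be at least the Coxeter number, so that $p\ge N$ for $\GL_N$.

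In this paper we find the Jordan form on $\Delta(\lambda)$ of a general element of its support variety, for all $\lambda$, all classical groups and all odd $p$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:core}). It factorizes into a contribution from the $p$-core and a contribution from the $p$-quotient. As far as we know, no such formula was available even for $\GL_N$. In the situation studied by Littlewood and by Ayyer and Kumari, with $t=p$, each feature of their theorems acquires a meaning (Corollary~\ref{cor:AK}). The twisted character vanishes exactly when all the blocks have size $p$. Otherwise the remaining blocks all have size $1$ or all have size $p-1$, according to the sign, and the product of smaller characters is the character of the space of these blocks.

Section~\ref{sec:summary} contains the definitions, the statements and some examples. In Section~\ref{sec:background} we recall support varieties and prove a parity property of extensions. The main theorem is proved in Section~\ref{sec:main} by localizing on a partial flag variety. We deduce the results on twisted characters in Section~\ref{sec:twisted}, and we count the blocks by degree in Section~\ref{sec:gf}.

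\section{Summary of results}
\label{sec:summary}

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, $G$ is one of the following groups over $k$:
\begin{itemize}
\item $\GL_N$ with $N\ge 2$, for any $p$;
\item a simply connected simple group of type $B$, $C$ or $D$, for $p>2$;
\item a simply connected simple group of type $E_6$ or $E_7$, for $p>3$.
\end{itemize}
The groups of the first two kinds are called \emph{classical}. Write $\fg$ for the Lie algebra of $G$. Fix a maximal torus $T$, with weight lattice $\XX$, root system $\Phi$ and Weyl group $W$. Let $B=TU$ be the Borel subgroup of the negative roots. Choose $\rho\in\XX$ taking the value $1$ on all simple coroots, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. For dominant $\lambda$, the Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)=\ind_B^G\lambda$ both have the Weyl character $\chi_\lambda$. Our assumptions imply that $p$ is good and that
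\begin{equation}
\label{torsion}
\XX/\ZZ\Phi \text{ has no $p$-torsion.}
\end{equation}

\begin{defn}
Let $e\in\fg$ be nonzero with $e^{[p]}=0$, and let $M$ be a finite dimensional $G$-module. The Jordan blocks of $e$ on $M$ have size at most $p$, and we call a block \emph{short} if its size is less than $p$. The \emph{stable Jordan type} of $M$ is the formal sum
\[
\JT_e(M)=\sum_{s=1}^{p-1}b_s[s],
\]
where $b_s$ is the number of blocks of size $s$. Let $\Omega$ be the involution $[s]\mapsto[p-s]$.
\end{defn}

The Jordan form of $e$ on $M$ is determined by $\JT_e(M)$ and $\dim M$.

We next describe cores and quotients in the language of roots. A \emph{class} is a set of weights of the form $\Lambda=W\cdot\lambda+p\XX$. A $G$-module \emph{belongs to $\Lambda$} if the highest weights of its composition factors lie in $\Lambda$. By the linkage principle, $\Delta(\lambda)$ belongs to the class of $\lambda$. Put
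\[
\Phi_\lambda=\{\alpha\in\Phi : p \text{ divides } \pair{\lambda+\rho}{\alpha}\}.
\]
Since $p$ is good, we can choose $\gamma\in\Lambda$ such that $\Phi_\gamma$ is the root system of a standard Levi subgroup $L$; see~\cite[Section~6]{NPV}. After adding an element of $p\XX$, we may assume that
\begin{equation}
\label{gamma}
\pair{\gamma+\rho}{\alpha}=p\quad\text{for every simple root $\alpha$ of $L$.}
\end{equation}
Point stabilizers in the affine Weyl group are generated by reflections. Together with \eqref{torsion}, this shows that the stabilizer of $\gamma+\rho\in\XX/p\XX$ in $W$ is the Weyl group $W_L$ of $L$. The following definition therefore makes sense.

\begin{defn}
For a dominant weight $\lambda\in\Lambda$, let $\sigma_\lambda$ be the unique element of $W$ such that
\[
\sigma_\lambda\cdot\lambda=\gamma+p\lambda^\star
\]
with $\lambda^\star\in\XX$ dominant for $L$. We call $\lambda^\star$ the \emph{quotient} of $\lambda$. We write $\chi^L_{\lambda^\star}$ for the corresponding Weyl character of $L$, and $m_\lambda$ for its degree.
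\end{defn}

Let $P\supset B$ be the parabolic subgroup with Levi factor $L$, and let $\fn$ be the Lie algebra of its unipotent radical. The variety $G\fn$ has a dense orbit $\Orb_\Lambda$, the \emph{Richardson orbit}. It has dimension $2\dim\fn$ and meets $\fn$ in a dense $P$-orbit. By~\cite{NPV}, its closure is the support variety of $\Delta(\lambda)$ for every dominant $\lambda\in\Lambda$. Thus elements outside this closure have no short blocks on $\Delta(\lambda)$. If $L=G$ then $\Orb_\Lambda=\{0\}$ and there is nothing more to say, so we assume $L\neq G$. Our main result is the following.

\begin{thm}
\label{thm:main}
Let $\Lambda$ be a class and let $e\in\Orb_\Lambda$. There is a nonzero stable Jordan type $K$ with the following properties.
\begin{enumerate}
\item If $M$ is a finite dimensional $G$-module belonging to $\Lambda$, then
\[
\JT_e(M)=aK+b\,\Omega K\quad\text{for some integers } a,b\ge0.
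\]
\item If $\lambda\in\Lambda$ is dominant, then
\begin{equation}
\label{main}
\JT_e(\Delta(\lambda))=
\begin{cases}
m_\lambda\, K & \sgn(\sigma_\lambda)=1,\\
m_\lambda\,\Omega K & \sgn(\sigma_\lambda)=-1.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

For $\GL_N$, take $\rho=(N-1,\dots,1,0)$ and let $\lambda$ be a partition. Then $\lambda+\rho$ is the beta set of $\lambda$, and $\sigma_\lambda$ sorts it by residues modulo $p$. If $n_i$ of its entries are congruent to $i$, then $L=\prod_i\GL_{n_i}$. Up to powers of determinants, $\lambda^\star$ is the usual $p$-quotient $(\lambda^{(0)},\dots,\lambda^{(p-1)})$. The $p$-core $\tilde\lambda$ lies in the same class and has $m_{\tilde\lambda}=1$. So the theorem reads as follows.

\begin{cor}
Let $\lambda$ be a partition of length at most $N$. Let $e\in\mathfrak{gl}_N$ be a nonzero nilpotent matrix whose Jordan type is conjugate to the partition with parts $n_0,\dots,n_{p-1}$. Then
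\[
\JT_e(\Delta(\lambda))=\prod_{i=0}^{p-1}s_{\lambda^{(i)}}(1^{n_i})\cdot
\Omega^{\ell(\sigma_\lambda)+\ell(\sigma_{\tilde\lambda})}\JT_e(\Delta(\tilde\lambda)).
\]
\end{cor}

\begin{eg}
Let $p=5$ and $N=7$, and consider partitions with core $(1)$. Here $e$ has Jordan type $(5,2)$, so the natural module has stable type $[2]$. Hence the short blocks on any such $\Delta(\lambda)$ all have size $2$ or all have size $3$. The partition $(4,2)$ has beta set $(10,7,4,3,2,1,0)$, which gives $m_\lambda=2$. It is obtained from its core by adding a border strip with two rows, so the sign changes. The Jordan type of $e$ on the $2646$-dimensional module $\Delta(4,2)$ is therefore $(5^{528},3,3)$.
\end{eg}

To find $K$ it is enough to treat one weight in each class. For classical groups, the analogue of the core serves this purpose. Let $V$ be the natural module. There is a homomorphism $\SL_2\to G$ whose differential sends a nilpotent element to $e$, and for which $V$ is a direct sum of Weyl modules for $\SL_2$ of dimension at most $p$, one for each Jordan block of $e$.

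\begin{prop}
\label{prop:core}
Let $G$ be classical, and let $\mu$ be minimal in the dominance order among the dominant weights in $\Lambda$ with integer coordinates. Let $a_i$ be the multiplicity of the weight $i$ in the restriction of $\chi_\mu$ to this $\SL_2$. Then
\[
\JT_e(\Delta(\mu))=\sum_{s=1}^{p-1}\ \sum_{j\in\ZZ}\,(a_{s-1+2pj}-a_{s+1+2pj})\,[s].
\]
\end{prop}

We now turn to the \emph{principal class} $\Lambda_0=W\cdot0+p\XX$. The trivial module belongs to it, so $\Orb_{\Lambda_0}$ is dense in $\{e\in\fg: e^{[p]}=0\}$. The Jordan form of $e\in\Orb_{\Lambda_0}$ on a module is its \emph{generic Jordan type}. For any class $\Lambda$, such an $e$ lies either in $\Orb_\Lambda$ or outside its closure. Thus Theorem~\ref{thm:main} and Proposition~\ref{prop:core} give the generic Jordan type of every Weyl module of a classical group.

Applying \eqref{main} to the trivial module shows that $m_0=1$. For the principal class we can therefore choose $\gamma$ so that $0^\star=0$, and we do so. Fix $e\in\Orb_{\Lambda_0}\cap\fn$, and let $I$ be the set of roots for which $e$ has a nonzero component. For a $G$-module $M$, the space
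\[
\sB(M)=\ker e/\im e^{p-1}
\]
has one basis vector for each short block. It is a module for the centralizer of $e$, and it is graded by $\XX/\ZZ I$. Put $T_\CC=\Hom(\XX,\CC^\times)$, and let $\omega\in\CC$ be a primitive $p$th root of unity.

\begin{thm}
\label{thm:principal}
On every finite dimensional $G$-module belonging to $\Lambda_0$, the blocks of $e$ have size $1$, $p-1$ or $p$. Let $\lambda\in\Lambda_0$ be dominant, and put $\epsilon(\lambda)=\sgn(\sigma_\lambda)\sgn(\sigma_0)$.
\begin{enumerate}
\item There are $m_\lambda$ short blocks on $\Delta(\lambda)$. They all have size $1$ if $\epsilon(\lambda)=1$, and they all have size $p-1$ if $\epsilon(\lambda)=-1$.
\item If $x\in T_\CC$ and $x^\alpha=1$ for all $\alpha\in I$, then $\ch\sB(\Delta(\lambda))(x)=\chi^L_{\lambda^\star}(x^p)$.
\item If $y\in T_\CC$ and $y^\alpha=\omega$ for all $\alpha\in I$, then $\chi_\lambda(y)=\epsilon(\lambda)\,\chi^L_{\lambda^\star}(y^p)$.
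\end{enumerate}
\end{thm}

When $p$ is at least the Coxeter number we have $L=T$ and $m_\lambda=1$. In that case the statements about block sizes are in~\cite{BFRSW}.

We can now return to twisted characters. Let $J$ have a basis indexed by $p$ consecutive integers, called degrees, which we take symmetric about $0$ if $p$ is odd. Let $e$ act on $J$ as a single Jordan block raising the degree by $1$. For odd $p$ it preserves a nondegenerate symmetric form. Let $V_0$ be the natural module of $\GL_n$, $\Sp_{2n}$ or $\SO_{2n}$, and let $e$ act on $V_0\otimes J$ through $J$. We consider the four cases below, passing to spin groups where necessary. Following~\cite{AK}, a partition is \emph{symplectic} if its Frobenius coordinates have the form $(\alpha\,|\,\alpha+1)$, and \emph{orthogonal} if its conjugate is symplectic.
\[
\begin{array}{c|c|c|c}
G & V & L & \text{admissible $p$-cores}\\ \hline
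\GL_{pn} & V_0\otimes J & \GL_n^{\,p} & \text{empty}\\
\Sp_{2pn} & V_0\otimes J & \GL_{2n}^{(p-1)/2}\times\Sp_{2n} & \text{symplectic}\\
\SO_{2pn} & V_0\otimes J & \GL_{2n}^{(p-1)/2}\times\SO_{2n} & \text{orthogonal}\\
\SO_{2pn+1} & (V_0\otimes J)\oplus k & \GL_{2n}^{(p-1)/2}\times\SO_{2n+1} & \text{self-conjugate}
\end{array}
\]
The diagonal torus of $V_0$, with coordinates $X=(x_1,\dots,x_n)$, centralizes $e$ and embeds diagonally in $L$.

\begin{cor}
\label{cor:AK}
In each of the four cases, let $\lambda$ be a partition of length at most $pn$.
\begin{enumerate}
\item If the $p$-core of $\lambda$ is not admissible, then every block of $e$ on $\Delta(\lambda)$ has size $p$, and $\chi_\lambda(X,\omega X,\dots,\omega^{p-1}X)=0$.
\item If the $p$-core of $\lambda$ is admissible, then the short blocks all have size $1$ or all have size $p-1$, according as $\epsilon(\lambda)$ is $1$ or $-1$, and
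\begin{equation}
\label{AK}
\epsilon(\lambda)\,\chi_\lambda(X,\omega X,\dots,\omega^{p-1}X)=\ch\sB(\Delta(\lambda))(X)=\chi^L_{\lambda^\star}(X^p).
\end{equation}
\end{enumerate}
\end{cor}

The last term of \eqref{AK} has one factor for each factor of $L$. The equality of the outer terms is the case $t=p$ of the theorems of Littlewood and of Ayyer and Kumari, which we do not use in the proof. (If $\lambda_{pn}\ne0$, their even orthogonal character is a sum of two characters of $\SO_{2pn}$.)

\begin{eg}
Take $p=3$, $G=\Sp_{12}$ and $\lambda=(3,2,1,1,1)$, an example considered in~\cite{AK}. Then $\sigma_\lambda$ sends $\lambda+\rho=(9,7,5,4,3,1)$ to $(7,4,1,-5,9,3)$, and $\epsilon(\lambda)=1$. Both factors of the quotient have dimension $4$. So an element of Jordan type $(3^4)$ acts on $\Delta(\lambda)$ with sixteen blocks of size $1$ and none of size $2$. The character of the space of these blocks is $(x_1^3+x_1^{-3}+x_2^3+x_2^{-3})^2$.
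\end{eg}

The Jordan blocks carry more information than the twisted character. The grading of $J$ induces a grading of $\Delta(\lambda)$. Choose a Jordan basis of homogeneous weight vectors, and define the \emph{centre} of a block to be the average of the degrees of its basis vectors. For a semistandard $p$-ribbon tableau $\mathsf T$ in the sense of~\cite{LLT}, let $\wid(\mathsf T)$ be the sum, over its ribbons, of the number of columns of the ribbon minus one.

\begin{thm}
\label{thm:LLT}
Let $p$ be odd and let $G=\GL_{pn}$. For every partition $\lambda$ of length at most $pn$,
\[
\sum_{b}q^{2\,\mathrm{centre}(b)/p}\,X^{\mathrm{weight}(b)}=\sum_{\mathsf T}q^{\wid(\mathsf T)}\,X^{p\,\mathrm{weight}(\mathsf T)}.
\]
Here $b$ runs over the short blocks of $e$ on $\Delta(\lambda)$, and $\mathsf T$ runs over the semistandard $p$-ribbon tableaux of shape $\lambda$ with entries at most $n$.
\end{thm}

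Up to the normalization of $q$, the right side is the LLT polynomial of $\lambda$ in the variables $X^p$.

\begin{rem}
Our interpretation of the twisted characters needs $t$ to be prime, and odd outside type $A$. We do not determine the Jordan form on the boundary of $\Orb_\Lambda$. Types $G_2$, $F_4$ and $E_8$ are excluded only because our proof of Proposition~\ref{prop:parity} uses minuscule modules.
\end{rem}

\section{Background results}
\label{sec:background}

Our reference for algebraic groups is~\cite{Ja}. We write $H_r$ for the $r$th Frobenius kernel of a group $H$ and $M^{(1)}$ for the Frobenius twist of a module. If $H_1$ acts trivially on $M$, then $M^{(-1)}$ denotes the untwisted module.

\subsection{Support varieties}
\label{sec:support}

Let $D^b(G_1)$ be the bounded derived category of finite dimensional $G_1$-modules, that is, of restricted $\fg$-modules. Put $R=k[\fg]$, with linear forms in degree $2$. We use the following facts from~\cite{FP,SFB}, suppressing a Frobenius twist on $\fg$.

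For an algebraic group $H$ with Lie algebra $\mathfrak h$, there is an equivariant graded ring homomorphism $k[\mathfrak h]\to H^*(H_1,k)^{(-1)}$, natural in $H$. The Ext groups between finite dimensional $H_1$-modules are finitely generated over $k[\mathfrak h]$. For $C\in D^b(G_1)$, let $\cV(C)\subset\fg$ be the zero set of the annihilator of $\Ext^*_{G_1}(C,C)$ in $R$. A nonzero element $x$ lies in $\cV(C)$ if and only if $x^{[p]}=0$ and $C$ is not a perfect complex over $k[x]/(x^p)$.

These facts are usually stated for modules. They extend to complexes because every complex is isomorphic to a module modulo perfect complexes. For the same reason $\JT_x(C)$ is defined for complexes, and $\JT_x(C[1])=\Omega\JT_x(C)$. If a morphism $Y\to Y'$ has cone $C$ and $x\notin\cV(C)$, then $\JT_x(Y)=\JT_x(Y')$.

\subsection{Parity of extensions}

A module has a \emph{good filtration} if it is filtered by modules $\nabla(\kappa)$. Such modules are closed under tensor products and direct summands, and they have no higher $G$-cohomology. Moreover $\Ext^i_G(\Delta(\lambda),\nabla(\kappa))$ is $k$ if $i=0$ and $\lambda=\kappa$, and is zero otherwise~\cite[II.4.13, II.4.16, II.4.21]{Ja}.

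Call $\nabla(\varpi)$ \emph{minuscule} if $\pair{\varpi}{\alpha}\le1$ for all positive roots $\alpha$. For $\eta\in\XX$ put
\[
d(\eta)=\sum_{\alpha>0}\left\lfloor\frac{\pair{\eta+\rho}{\alpha}}{p}\right\rfloor,\qquad c(\eta)=\sum_{\alpha>0}\pair{\eta}{\alpha}.
\]

\begin{lem}
\label{lem:bott}
Let $\mu$ be dominant and let $M$ be minuscule. In the derived category of $G$-modules, $\nabla(\mu)\otimes M^{(1)}$ is an iterated extension of objects $\nabla(\kappa)[-\ell(w)]$. There is one such object for each weight $\nu$ of $M$ and each $w\in W$ for which $\kappa=w\cdot(\mu+p\nu)$ is dominant. Moreover $\ell(w)=d(\kappa)-d(\mu)-c(\nu)$.
\end{lem}

\begin{proof}
By Kempf's vanishing theorem and the tensor identity, the module equals $R\ind_B^G(\mu\otimes M^{(1)})$. It is therefore an iterated extension of the complexes $R\ind_B^G\eta$ with $\eta=\mu+p\nu$. These weights satisfy $d(\eta)=d(\mu)+c(\nu)$ and
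\begin{equation}
\label{near}
\pair{\eta+\rho}{\alpha}>-p\quad\text{for all }\alpha>0.
\end{equation}

Suppose that $\eta$ satisfies \eqref{near} and is not dominant. Choose a simple root $\alpha$ with $\pair{\eta+\rho}{\alpha}\le0$. If equality holds, then $R\ind_B^G\eta=0$. Otherwise, because of \eqref{near}, the rank one step of Bott's theorem is valid, and $R^i\ind_B^G\eta\cong R^{i-1}\ind_B^G(s_\alpha\cdot\eta)$ for all $i$~\cite[II.5.4]{Ja}. The reflection $s_\alpha$ permutes the other positive roots. Hence $s_\alpha\cdot\eta$ again satisfies \eqref{near}, and $d(s_\alpha\cdot\eta)=d(\eta)+1$. Also $s_\alpha(\eta+\rho)$ is negative on one fewer positive coroot than $\eta+\rho$. The lemma follows by induction on the number of such coroots.
\end{proof}

\begin{cor}
\label{cor:paths}
Let $\lambda$ and $\mu$ be dominant, and let $M=M_1\otimes\dots\otimes M_r$ be a tensor product of minuscule modules. The dimension of $\Ext^i_G(\Delta(\lambda),\nabla(\mu)\otimes M^{(1)})$ is the number of sequences $(\nu_j,w_j)_{1\le j\le r}$, with $\nu_j$ a weight of $M_j$ and $\sum_j\ell(w_j)=i$, such that the weights
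\[
\kappa_0=\mu,\qquad \kappa_j=w_j\cdot(\kappa_{j-1}+p\nu_j)
\]
are dominant and $\kappa_r=\lambda$. All the degrees $i$ that occur have the same parity, which depends on $\lambda$ and $\mu$ but not on $M$.
\end{cor}

\begin{proof}
Given such a sequence, put $\nu=\sum_j\nu_j$. Then $i=d(\lambda)-d(\mu)-c(\nu)$, and $p\nu\equiv\lambda-\mu$ modulo $\ZZ\Phi$. By \eqref{torsion}, this congruence determines $\nu$ modulo $\ZZ\Phi$. As $c$ is even on $\ZZ\Phi$, it determines the parity of $i$. Now apply Lemma~\ref{lem:bott} repeatedly. The connecting maps in the long exact sequences for $\Ext_G^*(\Delta(\lambda),-)$ vanish by parity, which gives the dimension.
\end{proof}

For $\lambda=0$ and $p$ larger than the Coxeter number, the next statement follows from the computations in~\cite{AJ,KLT}. See~\cite{PS} for related results when $p$ is large. We need it for small primes too.

\begin{prop}
\label{prop:parity}
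For dominant $\lambda$ and $\mu$, the space $\Ext^*_{G_1}(\Delta(\lambda),\nabla(\mu))$ is concentrated in even degrees or in odd degrees.
\end{prop}

\begin{proof}
For our groups, some finite self-dual sum of minuscule representations is faithful in characteristic zero. Hence every $\nabla(\kappa)$ occurs in a good filtration of some tensor product of minuscule modules.

Put $A^j=\Ext^j_{G_1}(\Delta(\lambda),\nabla(\mu))^{(-1)}$ and fix $i$ with $A^i\ne0$. Take $r$ large, and take a tensor product of minuscule modules in which the Steinberg module $\nabla((p^r-1)\rho)$ occurs. The Steinberg module is simple, projective and injective over $G_r$. Its isotypic component $Q$ is therefore a nonzero direct summand of the tensor product as a $G$-module~\cite[II.10]{Ja}. So $Q$ has a good filtration, and each section $\nabla(\kappa)$ satisfies $\pair{\kappa}{\alpha}\ge p^r-1$ for all simple $\alpha$. As $r$ is large, $\kappa+\nu$ is dominant for every weight $\nu$ of $A^0,\dots,A^i$. By Kempf's theorem, $A^j\otimes Q$ has a good filtration for $j\le i$.

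Choose a tensor product $M$ of minuscule modules in which $\nabla(\kappa')$ occurs, where $\kappa'$ is dual to the highest weight of some section of $A^i\otimes Q$. Then $(A^i\otimes Q\otimes M)^G\neq0$. In the Hochschild--Serre spectral sequence
\[
H^a(G,A^j\otimes Q\otimes M)\Longrightarrow\Ext_G^{a+j}\bigl(\Delta(\lambda),\nabla(\mu)\otimes(Q\otimes M)^{(1)}\bigr),
\]
the terms with $a>0$ and $j\le i$ vanish. The right side is therefore nonzero in degree $i$. Since $Q\otimes M$ is a summand of a tensor product of minuscule modules, $i$ has the parity given by Corollary~\ref{cor:paths}.
\end{proof}

\section{Factorization of Jordan types}
\label{sec:main}

Fix $\Lambda$, $\gamma$, $L$, $P$ and $\fn$ as in Section~\ref{sec:summary}, and write $\Orb=\Orb_\Lambda$. We will show that, near a general point of $\Orb$, every module belonging to $\Lambda$ is a direct sum of shifts of one object. The idea of passing to $G\times^P\fn$ through the Steinberg module of $L$ comes from~\cite{BNPP} and, for $p$ larger than the Coxeter number, from~\cite{AR}.

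\subsection{Sheaves on the flag variety}

Let $S=\ind_B^P\gamma$. By \eqref{gamma}, this is the Steinberg module of $L$ up to a character. By~\cite[II.3.18, II.3.19]{Ja},
\begin{equation}
\label{steinberg}
S|_{P_1T}\cong\ind_{B_1T}^{P_1T}\gamma,\qquad \ind_B^P(\gamma+p\nu)\cong S\otimes(\ind_B^P\nu)^{(1)}.
\end{equation}
Put $\hat S=\ind_P^{G_1P}S$. For $Y\in D^b(G_1)$, define
\begin{equation}
\label{Z}
Z(Y)=\Ext^*_{G_1}(Y,\hat S)=\Ext^*_{P_1}(Y,S)=\Ext^*_{B_1}(Y,\gamma).
\end{equation}
When $Y$ is a $G$-module, $P/P_1$ acts on $Z(Y)$, and we untwist this action.

\begin{lem}
\label{lem:Z}
We have $\cV(\hat S)\subset\fn$. If $Y$ is a finite dimensional $G$-module, then $Z(Y)$ is a finitely generated $P$-equivariant module over the quotient $k[\fn]$ of $R$.
\end{lem}

\begin{proof}
Let $\fu$ be the Lie algebra of $U$. If a linear form vanishes on $\fu$, then its class in $H^2(B_1,k)$ is inflated from $H^2(T_1,k)=0$. So it annihilates \eqref{Z} for every $Y$, including $Y=\hat S$. When $Y$ is $\hat S$ or a $G$-module, the annihilator is stable under $P$. Both statements follow, because $\fn$ is the largest $P$-stable subspace of $\fu$.
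\end{proof}

Let $\cP=G/G_1P$, which has the same points as $G/P$. Let $\cE$ be the homogeneous vector bundle on $\cP$ with fibre $\hat S$. The group $G_1$ acts trivially on $\cP$, so it acts $\cO_\cP$-linearly on $\cE$. For any coherent sheaf $\cN$ on $\cP$, equivariant or not, we obtain an object
\[
F(\cN)=R\Gamma(\cP,\cE\otimes\cN)\in D^b(G_1).
\]
If $\cN$ is the homogeneous bundle with fibre $N^{(1)}$ for a $P$-module $N$, then $F(\cN)$ is the complex of $G$-modules $R\ind_P^G(S\otimes N^{(1)})$. When $N$ is a character $\nu$ of $P$, we write $\cL_\nu$ for this bundle. Put $\sF=F(\cO_\cP)$.

\begin{lem}
\label{lem:support}
The variety $\cV(F(\cN))$ lies in the union of the spaces $g\fn$, where $gP$ runs over the support of $\cN$.
\end{lem}

\begin{proof}
Let $x\neq0$ lie outside this union, with $x^{[p]}=0$. The closed set $\Sigma=\{gP:x\in g\fn\}$ misses the support of $\cN$. By Lemma~\ref{lem:Z}, the fibres of $\cE$ outside $\Sigma$ are free over $k[x]/(x^p)$. Lifting a basis and using Nakayama's lemma, we see that $\cE$ is locally free over $\cO_\cP[x]/(x^p)$ outside $\Sigma$. Hence the sections of $\cE\otimes\cN$ on an affine open set missing $\Sigma$ form a projective $k[x]/(x^p)$-module.

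Cover $\cP$ by finitely many affine open sets, each of which misses $\Sigma$ or misses the support of $\cN$. The \v{C}ech complex computing $F(\cN)$ is then a bounded complex of projective $k[x]/(x^p)$-modules.
\end{proof}

\begin{lem}
\label{lem:generate}
\begin{enumerate}
\item Every finite dimensional $G$-module belonging to $\Lambda$ lies in the triangulated subcategory of $D^b(G_1)$ generated by the objects $F(\cN)$, with $\cN$ a vector bundle.
\item There are a dominant weight $\lambda_1\in\Lambda$ with $m_{\lambda_1}=1$ and a line bundle $\cL$ such that $F(\cL)$ is a shift of $\Delta(\lambda_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda\in\Lambda$ be dominant. By \eqref{steinberg} and Kempf's theorem for $L$, the complex $R\ind_B^G(\sigma_\lambda\cdot\lambda)$ has the form $F(\cN)$. By the strong linkage principle~\cite[II.6.13--II.6.16]{Ja}, the simple module of highest weight $\lambda$ occurs exactly once in its cohomology. All the other composition factors have smaller highest weights in $\Lambda$. Part (1) follows by induction on $\lambda$.

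For (2), choose a character $\nu$ of $P$ with $\cL_{-\nu}$ sufficiently ample. The module $S^*$ is again a Steinberg module of $L$ up to a character. By Serre duality on $G/P$ and Kempf's theorem, the dual of $R\ind_P^G(S\otimes p\nu)$ is a shift of an induced module. So $F(\cL_\nu)$ is a shift of a Weyl module $\Delta(\lambda_1)$. Comparing Euler characteristics gives $\gamma+p\nu\in W\cdot\lambda_1$. Hence $\lambda_1^\star=\nu$ and $m_{\lambda_1}=1$.
\end{proof}

\subsection{A rank computation}

Let $Y$ be a finite dimensional $G$-module. Applying $\Ext^i_{G_1}(Y,-)$ to the sections of $\cE$ over affine open sets gives a coherent sheaf $\cZ^i(Y)$ on $\cP$. These sheaves are $G$-equivariant and hence locally free. Their formation therefore commutes with passing to fibres, and $\cZ^i(Y)$ is the homogeneous bundle with fibre $Z^i(Y)^{(1)}$. For a vector bundle $\cN$, the \v{C}ech complex gives a spectral sequence
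\begin{equation}
\label{ss}
H^j(\cP,\cZ^i(Y)\otimes\cN)\Longrightarrow\Ext^{i+j}_{G_1}(Y,F(\cN)).
\end{equation}
It is $R$-linear, and it is natural for all morphisms of vector bundles. For homogeneous bundles it is the spectral sequence of Andersen and Jantzen~\cite{AJ}.

We write $z^\eta$ for formal exponentials, and a bar for the involution $z^\eta\mapsto z^{-\eta}$.

\begin{lem}
\label{lem:rank}
Let $\lambda\in\Lambda$ be dominant, and put $Z=Z(\Delta(\lambda))$.
\begin{enumerate}
\item If $Z^i\ne0$, then $(-1)^i=\sgn(\sigma_\lambda)$.
\item The $k[\fn]$-module $Z$ has rank $m_\lambda$. More precisely, let $e\in\Orb\cap\fn$, and let $I$ be the set of roots occurring in $e$. The fibre of $Z$ at $e$ is graded by $\XX/\ZZ I$, and its character is the image of $\overline{\chi^L_{\lambda^\star}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Z^i$ and $Z^{i'}$ are nonzero. Take $\cL_\nu$ sufficiently ample, so that $F(\cL_\nu)=\nabla(\gamma+p\nu)$. By Serre's theorems and \eqref{ss}, the space $\Ext^*_{G_1}(\Delta(\lambda),\nabla(\gamma+p\nu))$ is nonzero in degrees $i$ and $i'$. Proposition~\ref{prop:parity} gives $i\equiv i'\pmod2$. So there is no cancellation in the Euler characteristic of $Z$, which we now compute.

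Before untwisting, $Z$ is the space of $T_1$-invariants in $H^*(U_1,\Delta(\lambda)^*\otimes\gamma)$. The normalized Hochschild complex of $U_1$ has finite dimensional weight spaces, and its Euler characteristic is
\[
\frac{z^\gamma\,\overline{\chi_\lambda}}{\ch k[U_1]}
=z^\gamma\,\overline{\chi_\lambda}\prod_{\alpha>0}\frac{1-z^\alpha}{1-z^{p\alpha}}
=\frac{\sum_{w\in W}\sgn(w)z^{\gamma-w\cdot\lambda}}{\prod_{\alpha>0}(1-z^{p\alpha})}.
\]
Taking $T_1$-invariants keeps the weights in $p\XX$. These come from the terms $w=u\sigma_\lambda$ with $u\in W_L$. By \eqref{gamma}, we have $u\sigma_\lambda\cdot\lambda=\gamma+p(u\cdot\lambda^\star)$. Untwisting and applying Weyl's formula for $L$ gives
\[
\sum_i(-1)^i\ch Z^i=\sgn(\sigma_\lambda)\,\frac{\sum_{u\in W_L}\sgn(u)z^{-u\cdot\lambda^\star}}{\prod_{\alpha>0}(1-z^\alpha)}
=\sgn(\sigma_\lambda)\,\overline{\chi^L_{\lambda^\star}}\,\ch k[\fn].
\]
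This proves (1), and shows that $\ch Z=\overline{\chi^L_{\lambda^\star}}\,\ch k[\fn]$.

Take a finite $T$-equivariant free resolution of $Z$ over $k[\fn]$. The alternating sum of the characters of its spaces of generators is $\overline{\chi^L_{\lambda^\star}}$. By $P$-equivariance, $Z$ is locally free on the open orbit $\Orb\cap\fn$. So the resolution stays exact on fibres at $e$, which proves (2).
\end{proof}

\subsection{Localization at the Richardson orbit}

Let $\fq\subset R$ be the ideal of $\overline\Orb$. A subscript $\fq$ will mean that all homogeneous elements outside $\fq$ have been inverted. Consider the graded category with the same objects as $D^b(G_1)$ and with morphisms
\[
\Hom_\fq(Y,Y')=\Ext^*_{G_1}(Y,Y')_\fq .
\]
We write $Y\sim Y'$ if there is an isomorphism of degree zero in this category. Call an object $C$ \emph{negligible} if $\Hom_\fq(C,C)=0$, or equivalently if $\Orb\not\subset\cV(C)$. A morphism with negligible cone becomes invertible, by the long exact sequence.

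If $\cN$ is a torsion sheaf, then $\dim\cV(F(\cN))<2\dim\fn=\dim\Orb$ by Lemma~\ref{lem:support}, so $F(\cN)$ is negligible. It follows that a morphism of vector bundles that is generically an isomorphism becomes invertible after applying $F$. A vector bundle $\cN$ of rank $r$ admits such morphisms $\cO_\cP^{\oplus r}\leftarrow\cL^{\oplus r}\to\cN$, for a sufficiently negative line bundle $\cL$. Therefore
\begin{equation}
\label{trivial}
F(\cN)\sim\sF^{\oplus r}.
\end{equation}

\begin{prop}
\label{prop:split}
Let $\sF'\sim\sF$, and let $Y$ be a finite dimensional $G$-module belonging to $\Lambda$. There is a morphism
\[
f\colon Y\longrightarrow\bigoplus_{a=1}^m\sF'[i_a]
\]
in $D^b(G_1)$ with negligible cone. If $Y=\Delta(\lambda)$, then $m=m_\lambda$ and $(-1)^{i_a}=\sgn(\sigma_\lambda)$ for all $a$. The object $\sF$ is not negligible.
\end{prop}

\begin{proof}
We first compute $\Hom_\fq(Y,F(\cN))$. By Lemma~\ref{lem:Z}, $\cZ(Y)=\bigoplus_i\cZ^i(Y)$ is a graded coherent sheaf on the irreducible variety $G\times^P\fn\subset\cP\times\fg$. The projection $\pi\colon G\times^P\fn\to\overline\Orb$ is proper and generically finite. It is therefore finite over the set where some homogeneous $h\notin\fq$ is nonzero, and the preimage of this set is affine. So the terms of \eqref{ss} with $j>0$ vanish after localization. We conclude that $\Hom_\fq(Y,F(\cN))$ is the span of the homogeneous rational sections of $\cZ(Y)\otimes\cN$, naturally in $\cN$.

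Let $\KK$ and $\KK_0$ be the spans of the homogeneous rational functions on $G\times^P\fn$ and on $\overline\Orb$. These are graded fields, meaning that every nonzero homogeneous element is invertible. The extension $\KK/\KK_0$ is finite. Since $G\times^P\fn\subset\cP\times\fg$, the ring $\KK$ is generated by $\KK_0$ and the function field $k(\cP)$. By the previous paragraph, $\Hom_\fq(Y,\sF)$ is a graded $\KK$-vector space whose dimension is the rank of $Z(Y)$.

Next we show that $E=\Hom_\fq(\sF,\sF)$ is a graded division ring. Write a nonzero $\phi\in k(\cP)$ as a ratio $s/s'$ of nonzero morphisms $s,s'\colon\cL\to\cO_\cP$ from a line bundle. The element $F(s)F(s')^{-1}$ of $E$ acts on $\Hom_\fq(Y,\sF)$ as multiplication by $\phi$. Hence every graded $E$-submodule of $\Hom_\fq(Y,\sF)$ is a $\KK$-subspace.

Apply this to the module $\Delta(\lambda_1)$ of Lemma~\ref{lem:generate}(2). By Lemma~\ref{lem:rank}, $\Hom_\fq(\Delta(\lambda_1),\sF)$ has dimension one over $\KK$, so it is a simple graded $E$-module. By \eqref{trivial}, it is also free of rank one over $E$. Thus $E$ is a graded division ring, and $\dim_{\KK_0}E=\dim_{\KK_0}\KK$. In particular $\sF$ is not negligible.

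Now choose a homogeneous basis $f_1,\dots,f_m$ of $\Hom_\fq(Y,\sF')$ over $\Hom_\fq(\sF',\sF')\cong E$. Counting dimensions over $\KK_0$ shows that $m$ is the rank of $Z(Y)$. After clearing denominators, the $f_a$ are morphisms $Y\to\sF'[i_a]$ in $D^b(G_1)$. For $Y=\Delta(\lambda)$, the values of $m$ and $(-1)^{i_a}$ are given by Lemma~\ref{lem:rank}.

Let $C$ be the cone of $f=(f_a)$. By construction $\Hom_\fq(C,\sF')=0$. By \eqref{trivial}, $\Hom_\fq(C,F(\cN))=0$ for all vector bundles $\cN$. Lemma~\ref{lem:generate}(1) then gives $\Hom_\fq(C,Y)=0$. The triangle defining $C$ now shows that $\Hom_\fq(C,C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\JT_e(\sF)$. This is nonzero because $\sF$ is not negligible. Apply Proposition~\ref{prop:split} with $\sF'=\sF$. At some point $x\in\Orb$ the cone of $f$ is perfect, so
\[
\JT_x(Y)=\sum_{a=1}^m\Omega^{i_a}\JT_x(\sF).
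\]
Both $Y$ and $\sF$ are complexes of $G$-modules. Their stable Jordan types are therefore constant on $\Orb$, and we may replace $x$ by $e$. Both parts of the theorem follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By minimality and the linkage principle, $\Delta(\mu)=\nabla(\mu)$ is a tilting module. The exterior powers of $V$ and $V^*$ are tilting under our assumptions on $p$; see~\cite{AdR}. Since $\mu$ has integer coordinates, it is a maximal weight of a tensor product of such powers. So $\Delta(\mu)$ is a summand of that tensor product.

Restrict to $\SL_2$. Each summand $V'$ of $V$ is tilting and has dimension at most $p$. The module $\bigwedge^aV'$ is a summand of $(V')^{\otimes a}$ if $a<p$, and it is trivial or zero if $a\ge p$. Hence $\Delta(\mu)$ is a tilting module for $\SL_2$.

It remains to check the formula on the indecomposable tilting modules $T(i)$ of $\SL_2$; see~\cite[II.E]{Ja}. For $i<p-1$, the module $T(i)$ is one block of size $i+1$, and the formula is clear. For $i\ge p-1$, it is projective over the first Frobenius kernel and has no short blocks. Its character is a sum of terms $\chi_{ap-1}$ and $\chi_{ap+b-1}+\chi_{ap-b-1}$, and the right side of the formula vanishes on each of these.
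\end{proof}

\section{Twisted characters}
\label{sec:twisted}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
The trivial module has stable type $[1]$. By \eqref{main}, $K$ is $[1]$ if $\sgn(\sigma_0)=1$ and $[p-1]$ otherwise. This gives the first assertion and part (1).

Proposition~\ref{prop:split}, applied to $Y=k$, shows that a shift of $k$ can serve as $\sF'$. So there are classes $f_a\in\Ext^{i_a}_{G_1}(\Delta(\lambda),k)$, for $1\le a\le m_\lambda$, with $(-1)^{i_a}=\epsilon(\lambda)$, such that $f=(f_a)$ has negligible cone. After conjugating by an element of $G$, we may assume that $f$ is an isomorphism in the stable category of $k[e]/(e^p)$-modules.

In that category all the objects $k[i_a]$ are isomorphic to one Jordan block, whose stable endomorphism ring is $k$. So $f$ is an isomorphism exactly when the $f_a$ give a basis of the space of stable maps from $\Delta(\lambda)$ to this block. By multilinearity of the determinant, this remains true when each $f_a$ is replaced by a suitable one of its $T$-weight components. The weights of $\Ext_{G_1}$ lie in $p\XX$. We obtain a morphism
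\begin{equation}
\label{equivariant}
f\colon\Delta(\lambda)\longrightarrow\bigoplus_a k_{p\eta_a}[i_a]
\end{equation}
in the derived category of $G_1T$-modules, whose cone $C$ is perfect over $k[e]/(e^p)$. In particular, $\sB(\Delta(\lambda))$ has character $\sum_az^{p\eta_a}$ in the group ring of $\XX/\ZZ I$.

Since $e\notin\cV(C)$, the $R$-module $Z(C)$ vanishes near $e$. So $f$ induces an isomorphism between the fibres at $e$ of $\bigoplus_aZ(k)\otimes k_{-\eta_a}$ and $Z(\Delta(\lambda))$. By Lemma~\ref{lem:rank}(2) and the normalization $0^\star=0$,
\begin{equation}
\label{weights}
\sum_az^{\eta_a}=\chi^L_{\lambda^\star}\quad\text{in the group ring of }\XX/\ZZ I.
\end{equation}
This proves (2).

Finally, grade $C$ by the quotient of $\XX$ in which all the roots in $I$ are identified. Then $e$ is homogeneous, of degree $\alpha$ say. As $C$ is perfect over $k[e]/(e^p)$, its Euler characteristic is divisible by $1+z^\alpha+\dots+z^{(p-1)\alpha}$. It therefore vanishes at $y$, and \eqref{equivariant} gives $\chi_\lambda(y)=\epsilon(\lambda)\sum_ay^{p\eta_a}$. Since $y^p$ is trivial on $I$, part (3) follows from \eqref{weights}.
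\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AK}]
The grading of $J$ defines a cocharacter of $G$. Its centralizer is the group $L$ of the table, and $e$ lies in the nilradical $\fn$ of the associated parabolic subgroup. By the usual formula for centralizers in terms of Jordan types, the centralizer of $e$ has dimension $\dim L$. So $e$ is a Richardson element.

For $\GL_{pn}$, suppose that $n+a_j$ entries of $\lambda+\rho$ are congruent to $j$ modulo $p$. Then $\sum_ja_j=0$ and $|\Phi_\lambda|-|\Phi_0|=\sum_ja_j^2$. In the other cases, suppose that $n+a_0$ entries are congruent to $0$, and that $2n+a_j$ entries are congruent to $\pm j$ for $1\le j\le(p-1)/2$. Again $\sum_ja_j=0$, and
\[
|\Phi_\lambda|-|\Phi_0|=2a_0^2\pm a_0+\sum_{j\ge1}a_j^2,
\]
with the minus sign in type $D$.

All the $a_j$ vanish for $\lambda=0$. Hence $L$ is the Levi subgroup of the principal class, and $e\in\Orb_{\Lambda_0}$. In general, all the $a_j$ vanish if and only if $\lambda\in\Lambda_0$. By the description of cores in~\cite[Section~3.1]{AK}, this happens if and only if the $p$-core of $\lambda$ is admissible.

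If some $a_j$ is nonzero, then $|\Phi_\lambda|>|\Phi_0|$. The support variety of $\Delta(\lambda)$ then has smaller dimension than the orbit of $e$, so all blocks have size $p$. Each such block contributes a multiple of $1+\omega+\dots+\omega^{p-1}=0$ to the twisted character. This proves (1).

For (2), apply Theorem~\ref{thm:principal} with $x=X\otimes1$ and $y=X\otimes\mathrm{diag}(\omega^j)$, where $j$ runs over the degrees of $J$. The element $y$ is conjugate to $(X,\omega X,\dots,\omega^{p-1}X)$, and $y^p=x^p$.
\end{proof}

\section{Generating functions}
\label{sec:gf}

Let $p$ be odd and let $G=\GL(V_0\otimes J)$. For a graded $k[e]/(e^p)$-module $M$, let $\mathcal C(M)$ be the complex
\[
\cdots\longrightarrow M_0\xrightarrow{\ e\ }M_1\xrightarrow{e^{p-1}}M_p\xrightarrow{\ e\ }M_{p+1}\longrightarrow\cdots
\]
with $M_0$ in cohomological degree $0$. The following lemma is an analogue for exterior algebras of a construction of Troesch~\cite{Tr}.

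\begin{lem}
\label{lem:troesch}
Let $A$ be a finite dimensional vector space. The complex $\mathcal C(\bigwedge(A\otimes J))$ has cohomology only in degree $0$, where it is the $\GL(A)$-module $(\bigwedge A)^{(1)}$.
\end{lem}

\begin{proof}
For $0<a<p$, the module $\bigwedge^aJ$ is a summand of $J^{\otimes a}$, so it is free. For $a=0$ and $a=p$ it is trivial and lies in degree $0$. Hence $\bigwedge(A\otimes J)\cong(\bigwedge J)^{\otimes\dim A}$ is a sum of free modules and of $2^{\dim A}$ trivial modules in degree $0$. The cohomology is therefore the algebra $\ker e/\im e^{p-1}$, placed in degree $0$.

Send $v\in A$ to the product of the vectors $v\otimes j$, where $j$ runs over the ordered basis of $J$. This map is equivariant and $p$-semilinear. It is additive modulo $\im e^{p-1}$, because for independent $v$ and $v'$ the cross terms lie in free summands and are killed by $e$. The images square to zero, so the map extends to an algebra homomorphism $(\bigwedge A)^{(1)}\to\ker e/\im e^{p-1}$. It sends a monomial basis to generators of the trivial summands, so it is an isomorphism.
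\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
Both sides vanish unless $\lambda$ has empty core, so assume that it does. By \eqref{equivariant}, a short block either has size $1$ and degree $pj$, or has size $p-1$ and degrees $pj+1,\dots,pj+p-1$, for some integer $j$. In either case its centre is $pi/2$ for an integer $i$. It contributes one dimension to $H^i\mathcal C(\Delta(\lambda))$ and nothing in other degrees. Thus the left side of the identity is $\sum_iq^i\ch H^i\mathcal C(\Delta(\lambda))$.

Let $D$ be a vector space of large dimension, and put $H=\GL(D)$. By the Cauchy formula of~\cite{ABW}, the $H\times G$-module $\bigwedge(D\otimes V)$ is filtered by the modules $\nabla_H(\mu')\otimes\Delta(\mu)$, where $\mu'$ denotes the conjugate partition. Hence
\[
\Delta(\lambda)\cong\Hom_H\Bigl(\Delta_H(\lambda'),\textstyle\bigwedge(D\otimes V)\Bigr).
\]
The terms of the bounded complex $\mathcal C(\bigwedge(D\otimes V))$ have good filtrations as $H$-modules. Lemma~\ref{lem:troesch}, with $A=D\otimes V_0$, therefore gives
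\[
H^i\mathcal C(\Delta(\lambda))\cong\Ext^i_H\Bigl(\Delta_H(\lambda'),\textstyle\bigwedge(D\otimes V_0)^{(1)}\Bigr).
\]

The part of weight $p(a_1,\dots,a_n)$ comes from $\bigwedge^{a_1}D\otimes\dots\otimes\bigwedge^{a_n}D$. This is a tensor product of minuscule modules, so Corollary~\ref{cor:paths} applies with $\mu=0$. The $j$th step of a sequence counted there adds $p$ to $a_j$ entries of a beta set, keeping the entries distinct, and then sorts the result.

Move the chosen entries one at a time, starting with the largest. Each move adds a border strip of size $p$, whose number of rows exceeds by one the number of entries jumped over. The total number of entries jumped over is $\ell(w_j)$. After conjugation, the strips added in one step form a horizontal ribbon strip, and each horizontal ribbon strip arises once in this way~\cite{LLT}. So the sequences ending at $\lambda'$ correspond to the semistandard $p$-ribbon tableaux $\mathsf T$ of shape $\lambda$ and weight $(a_1,\dots,a_n)$. Under this correspondence $\sum_j\ell(w_j)=\wid(\mathsf T)$, which proves the theorem.
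\end{proof}

\end{document}
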